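\documentclass[a4paper,11pt]{amsproc}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[THE CONTACT ACTION-ANGLE THEOREM]{A SHORT PROOF OF THE
NONCOMMUTATIVE ACTION-ANGLE THEOREM IN CONTACT GEOMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary one-page derivation of Jovanovi\'c's theorem
on generalized contact action-angle variables from the classical
Liouville coordinates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Arnold--Liouville theorem describes an integrable Hamiltonian
system near a regular compact level of its integrals: the symplectic
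form is canonical in action-angle variables, and the motion is linear
in the angles \cite{Ar}. Nekhoroshev \cite{N} and Mishchenko and
Fomenko \cite{MF} extended this description to noncommuting
integrals. On contact manifolds, the commutative case is due to
Banyaga and Molino \cite{BM} and the noncommutative case to
Jovanovi\'c \cite[Theorem 4]{Jo}.\footnote{We use the numbering of
the preprint. In the journal version this is Theorem 5.1.}

The proof in \cite{Jo} starts by constructing a contact form
invariant under the given symmetries. Libermann's theory of complete
foliations then provides a local bi-fibration. A lemma on contact
Hamiltonians shows that the periods and the frequencies are constant
along the larger fibers, and Moser's deformation completes the
normalization.

A second proof was given by Zung \cite{Zu}. By averaging and
induction along a filtration of tensor fields, he shows that the
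Liouville torus action preserves every tensor preserved by the
symmetries. He extends this to conformally invariant tensors and to
subbundles, obtains a torus-invariant contact form, and normalizes it
(\cite[Section 2, Proposition 4.2, Theorem 4.3]{Zu}; for the last two
statements we follow the account in \cite{Jo2}). His method also
covers tori that are not transversal to the contact distribution,
which we do not consider. In the commutative case there is a further
approach through symplectization, due to Colombo, de Le\'on, Lainz
and L\'opez-Gord\'on \cite{CLLL}.

\subsection{}
We show that none of this machinery is needed. As in \cite{Zu}, the
Liouville angles $\varphi_0,\dots,\varphi_r$ are introduced first. We
then take the contact form determined by
$$
\alpha(\partial/\partial\varphi_0)=1,
$$
although $\partial/\partial\varphi_0$ is not yet known to be a
contact field. A single Lie derivative, formula \eqref{key}, shows
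both that $\alpha$ does not depend on the angles and that the
frequencies depend on the actions alone. The actions are coefficients
of $\alpha$, and an explicit shift of the angles gives the canonical
form. The argument uses no conservation theorem, averaging,
bi-fibration or deformation. The Jacobi bracket appears only at the
end, to verify the assertion of the theorem that mentions it.

The individual devices have predecessors. Normalizing a contact form
on a transversal field is used in \cite{BM, Jo}, where the field is
one of the given symmetries. Our use of the compactness of the tori
in Step 1 is a variant of the periodicity argument of \cite{Jo} and
of the zero-mean argument of \cite{Zu}. The shift of
$\varphi_1,\dots,\varphi_r$ is taken from \cite{Jo}, and the shift of
$\varphi_0$ is what remains of the Moser flow of \cite{BM, Jo} under
our normalization. What we offer is the shorter proof; we do not
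claim the normal forms as new.

Sections 2 and 3 contain the definitions and, for completeness, the
construction of Liouville coordinates. The theorem is stated and
proved in Section 4 (Theorem \ref{MAIN}). Section 5 is not needed for
that proof. There we show that one hypothesis holds automatically
(Proposition \ref{auto}) and that the contact form may be prescribed
(Theorem \ref{REEB}), which also gives the co-oriented version
\cite[Theorem 5]{Jo}.

\section{Contact forms and complete foliations}

All objects are smooth. Let $(M,\mathcal H)$ be a contact manifold of
dimension $2n+1$, $n\ge1$. Locally $\mathcal H=\ker\alpha$, where
$\alpha\wedge(d\alpha)^n\ne0$. The kernel of $d\alpha$ is the line
spanned by the {\it Reeb vector field} $Z$, $\alpha(Z)=1$. A vector
field is {\it contact} if its flow preserves $\mathcal H$.

For a function $f$, the {\it contact Hamiltonian vector field} $X_f$
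and the {\it Jacobi bracket} are determined by
\begin{equation}\label{ham}
\alpha(X_f)=f,\qquad i_{X_f}d\alpha=Z(f)\alpha-df,\qquad
[f,f']=X_f(f')-f'Z(f).
\end{equation}
One has $Z=X_1$ and $X_{[f,f']}=[X_f,X_{f'}]$, see \cite{LM}.

A foliation $\mathcal F$ is {\it $\alpha$-complete} if its local
first integrals, constants included, are closed under the Jacobi
bracket. Its {\it pseudo-orthogonal distribution} $\mathcal F^\perp$
is spanned by $Z$ and the fields $X_f$, where $f$ runs over these
integrals.

\section{Pre-isotropic structures and Liouville coordinates}

Let $M_{reg}\subset M$ be open, and let $\pi:M_{reg}\to W$ be a
proper submersion. Put
$$
\mathcal F=\ker\pi_*,\qquad p=\dim W,\qquad r=2n-p,\qquad s=n-r.
$$
The fibers have dimension $r+1$. Sections of $\mathcal F$ are called
{\it vertical} fields.

\begin{definition}[\cite{Jo}]\label{def}
An Abelian Lie algebra $\mathcal X$ of contact vector fields defines
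a {\it complete pre-isotropic contact structure} on $M_{reg}$ if
\begin{itemize}
\item[(a)] $\mathcal X$ spans $\mathcal F$ at every point, so that
its orbits are the connected components of the fibers;
\item[(b)] $\mathcal F$ is transversal to $\mathcal H$;
\item[(c)] $\mathcal F\cap\mathcal H$ is isotropic in $\mathcal H$.
\end{itemize}
A contact vector field $X$ is {\it noncommutatively contact
completely integrable} if there is such a structure, with $M_{reg}$
dense, for which $X$ is vertical and $\mathcal X$ consists of
symmetries of $X$, i.e., $[X,\mathcal X]=0$.
\end{definition}

We shall use neither the density of $M_{reg}$ nor condition (c),
which is known to follow from (a) and (b) \cite{Jo2}.

The next lemma is classical (see \cite{Ar} and
\cite[Theorem 2.1]{Zu}) and does not involve $\mathcal H$.

\begin{lemma}[Liouville]\label{liouville}
A connected component $F$ of a fiber of $\pi$ has an
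$\mathcal X$-invariant neighborhood $U\cong\T^{r+1}\times B$, where
$B\subset W$ is a coordinate ball, with coordinates
$(\varphi_0,\dots,\varphi_r,z_1,\dots,z_p)$ in which
$\pi(\varphi,z)=z$ and every vertical field commuting with
$\mathcal X$ has the form
\begin{equation}\label{linear}
Y=\sum_{\nu=0}^r\omega_\nu(z)\,\partial_\nu,\qquad
\partial_\nu=\partial/\partial\varphi_\nu.
\end{equation}
\end{lemma}

\begin{proof}
Choose $X_0,\dots,X_r\in\mathcal X$ forming a basis of $\mathcal F$
at a point $m\in F$. The flows of $\mathcal X$ preserve these fields,
so they form a basis along all of $F$. As the fibers are compact,
they generate an action $\Phi^t$ of $\R^{r+1}$. Its orbits in $F$ are
open. Hence $F\cong\R^{r+1}/\Gamma$, where the stabilizer $\Gamma$ of
$m$ is discrete and cocompact, that is, a lattice.

Let $\sigma:B\to M_{reg}$ be a local section of $\pi$ through $m$. By
the implicit function theorem, a basis of $\Gamma$ extends to smooth
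solutions $t=e_0(z),\dots,e_r(z)$ of $\Phi^t\sigma(z)=\sigma(z)$. The
map
$$
\T^{r+1}\times B\to M_{reg},\qquad (\varphi,z)\mapsto\Phi^t\sigma(z),
\quad t=\frac1{2\pi}\sum_\nu\varphi_\nu e_\nu(z),
$$
covers the identity of $B$ and takes the central torus
diffeomorphically onto $F$. For small $B$ it is therefore a
diffeomorphism onto an open set $U$. Each torus is open and closed in
its fiber, so $U$ is invariant. Finally,
$2\pi\partial_\nu=\sum_\mu e_{\nu\mu}(z)X_\mu$. Thus a vertical field
commuting with all $X_\mu$ commutes with all $\partial_\nu$, which is
\eqref{linear}.
\end{proof}

\section{Generalized contact action-angle variables}

\begin{theorem}[Jovanovi\'c \cite{Jo}]\label{MAIN}
Let $X$ be noncommutatively contact completely integrable with
respect to $\pi$ and $\mathcal X$, and let $F$ be a connected
component of a fiber of $\pi$. Then $F\cong\T^{r+1}$. On some
$\mathcal X$-invariant neighborhood $U$ of $F$ there are an
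$\mathcal X$-invariant contact form $\alpha$ defining $\mathcal H$
and a diffeomorphism
$$
(\theta_0,\dots,\theta_r,y_1,\dots,y_r,x_1,\dots,x_{2s}):
U\to\T^{r+1}\times D,
$$
with $D\subset\R^p$ diffeomorphic to $\pi(U)$, having the following
properties.

(i) The foliation $\mathcal F\vert_U$ is $\alpha$-complete and has
the integrals $y,x$. The distribution $\mathcal F\vert_U^\perp$ is
the foliation with the integrals $y$.

(ii) For some functions $y_0=y_0(y)$ and $g_a=g_a(y,x)$,
\begin{equation}\label{canonical}
\alpha=y_0d\theta_0+y_1d\theta_1+\dots+y_rd\theta_r
+g_1dx_1+\dots+g_{2s}dx_{2s}.
\end{equation}

(iii) The flow of $X$ is
$(\theta,y,x)\mapsto(\theta+t\omega,y,x)$, and the frequencies
$\omega=(\omega_0,\dots,\omega_r)$ are functions of $y$ alone.

Moreover, one can take $y_0\equiv1$.
\end{theorem}

\begin{proof}
Take the coordinates of Lemma \ref{liouville}; in particular,
$F\cong\T^{r+1}$. Both $X$ and the elements of $\mathcal X$ are
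contact fields of the form \eqref{linear}. Below, $i$ runs from $1$
to $r$.

\medskip

{\it Step 1 (the contact form).} By (b), one of the fields
$\partial_\nu$, say $\partial_0$, is transversal to $\mathcal H$ at
some point of $F$. The flows of $\mathcal X$ preserve $\partial_0$
and $\mathcal H$ and act transitively on $F$. So $\partial_0$ is
transversal to $\mathcal H$ along $F$ and, after shrinking $B$, on
$U$. Let $\alpha$ be the unique 1-form on $U$ with kernel
$\mathcal H$ and $\alpha(\partial_0)=1$:
$$
\alpha=d\varphi_0+\sum_i y_i\,d\varphi_i+\sum_{k=1}^p b_k\,dz_k.
$$
For the moment, $y_i$ and $b_k$ are functions of $(\varphi,z)$.

A contact field $Y$ of the form \eqref{linear} preserves
$\mathcal H$ and $\partial_0$, and therefore preserves $\alpha$:
\begin{equation}\label{key}
0=\mathcal L_Y\alpha=\sum_i Y(y_i)\,d\varphi_i+\sum_k Y(b_k)\,dz_k
+\Big(d\omega_0+\sum_i y_i\,d\omega_i\Big).
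\end{equation}
Only the first sum contains differentials of angles, so $Y(y_i)=0$.
This holds for all $Y\in\mathcal X$, whence $y_i=y_i(z)$. The
expression in parentheses is then independent of $\varphi$, so
$Y(b_k)$ is constant on each torus. It vanishes at a maximum point of
$b_k$ on that torus, and hence everywhere. Again this holds for all
$Y\in\mathcal X$, whence $b_k=b_k(z)$. What is left of \eqref{key} is
\begin{equation}\label{rest}
d\omega_0+\sum_i y_i\,d\omega_i=0.
\end{equation}

\medskip

{\it Step 2 (actions and angles).} Since the coefficients of $\alpha$
depend only on $z$,
\begin{equation}\label{moment}
i_{\partial_0}d\alpha=0,\qquad i_{\partial_i}d\alpha=-dy_i.
\end{equation}
Thus $Z=\partial_0$. The kernel of $d\alpha$ is one-dimensional, so
$dy_1,\dots,dy_r$ are independent. As $p-r=2s$, we can complete $y$
to coordinates $(y_1,\dots,y_r,x_1,\dots,x_{2s})$ near $\pi(F)$.
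Shrink $B$ so that they range over a product of intervals $D$, and
write
$$
\sum_k b_k\,dz_k=\sum_i u_i(y,x)\,dy_i+\sum_a g_a(y,x)\,dx_a.
$$
Define new angles by
\begin{equation}\label{shift}
\theta_0=\varphi_0+\sum_i y_iu_i,\qquad \theta_i=\varphi_i-u_i.
\end{equation}
This is a translation on each torus, so
$\partial/\partial\theta_\nu=\partial_\nu$. We have
$$
d\theta_0+\sum_i y_i\,d\theta_i
=d\varphi_0+\sum_i y_i\,d\varphi_i+\sum_i u_i\,dy_i,
$$
which proves (ii) with $y_0\equiv1$.

\medskip

{\it Step 3 (frequencies).} Take $Y=X$ and put
$h=\alpha(X)=\omega_0+\sum_i y_i\omega_i$. Equation \eqref{rest} says
that $dh=\sum_i\omega_i\,dy_i$. Hence
\begin{equation}\label{freq}
h=h(y),\qquad \omega_i=\frac{\partial h}{\partial y_i},\qquad
\omega_0=h-\sum_i y_i\frac{\partial h}{\partial y_i},
\end{equation}
which proves (iii).

\medskip

{\it Step 4 (foliations).} The local integrals of $\mathcal F$ are
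the functions of $(y,x)$. Let $f,f'$ be two of them. Translations of
$\theta$ preserve $\alpha$, $f$ and $f'$, hence also $[f,f']$. So
$\mathcal F\vert_U$ is $\alpha$-complete.

Since $Z$ is vertical, \eqref{ham} gives $i_{X_f}d\alpha=-df$.
Consequently the $p+1$ fields $Z,X_{y_i},X_{x_a}$ are independent
and, by \eqref{moment},
$$
dy_i(X_f)=d\alpha(X_f,\partial_i)=-\partial_if=0.
$$
Thus $\mathcal F^\perp$ has rank at least $p+1$ and lies in
$\bigcap_i\ker dy_i$, whose rank is $2n+1-r=p+1$. The two
distributions coincide, which proves (i).
\end{proof}

\begin{remark}
The sharper form of the last terms of \eqref{canonical}, found in
\cite{Jo, Zu}, follows from the same shift. Let
$\beta=\sum_a g_adx_a$. The contact condition says that $d\beta$ is
symplectic on the slices $y=\mathrm{const}$ of $D$. On a smaller $D$,
the Darboux theorem and the Poincar\'e lemma, with $y$ as a
parameter, give coordinates $(y,Q,P)$ and functions $S,u_i$ such that
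$\beta=\sum_{j=1}^sP_jdQ_j+dS+\sum_iu_idy_i$. Adding $S$ to
$\theta_0$ and repeating \eqref{shift}, we get
$$
\alpha=d\theta_0+\sum_{i=1}^r y_id\theta_i+\sum_{j=1}^sP_jdQ_j.
$$
\end{remark}

\section{Vertical contact fields and forms of the Reeb type}

\subsection{}
Steps 1, 2 and 4 do not involve $X$. We now show that (iii) remains
true if the condition $[X,\mathcal X]=0$ is omitted from Definition
\ref{def}.

\begin{proposition}\label{auto}
In the coordinates constructed above, every vertical contact field
$X=\sum_\nu\omega_\nu(\theta,y,x)\partial_\nu$ on $U$ satisfies
\eqref{freq} with $h=\alpha(X)$. In particular, it commutes with
$\mathcal X$.
\end{proposition}

\begin{proof}
By Cartan's formula and \eqref{moment}, the contact condition
$\mathcal L_X\alpha=\lambda\alpha$ reads
\begin{equation}\label{conf}
dh-\sum_i\omega_i\,dy_i=\lambda\alpha.
\end{equation}
It suffices to show that $\lambda=0$. If $r=0$, then $\lambda\alpha$
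is closed, so
$0=\alpha\wedge d(\lambda\alpha)=\lambda\,\alpha\wedge d\alpha$ and
$\lambda=0$.

If $r\ge1$, put $V=\partial_1-y_1\partial_0$. From \eqref{conf} we
have $V(h)=0$, $\partial_0h=\lambda$ and
$\partial h/\partial y_1=\omega_1$. Differentiating $V(h)=0$ with
respect to $\theta_0$ and $y_1$ gives $V(\lambda)=0$ and
$V(\omega_1)=\lambda$. Along a trajectory of $V$, therefore,
$\omega_1$ is an affine function of time with slope $\lambda$. It is
bounded, because the trajectory stays on a torus. Hence $\lambda=0$.
\end{proof}

\subsection{}
On a co-oriented manifold one usually wants to keep the given contact
form. Our normalization loses nothing in this respect.

\begin{theorem}\label{REEB}
In the setting of Theorem \ref{MAIN}, let $\alpha'$ be any contact
form defining $\mathcal H$ near $F$ whose Reeb field $Z'$ is
vertical. Then $\alpha'$ is $\mathcal X$-invariant near $F$, and
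there are coordinates in which (i), (ii), (iii) hold for $\alpha'$.
\end{theorem}

\begin{proof}
Take $U$ inside the domain of $\alpha'$. We have $\alpha'=\alpha/h$,
where $h=\alpha(Z')$, and $h=h(y)$ by Proposition \ref{auto}. So
$\alpha'$ is invariant and
$$
\alpha'=\sum_{\nu=0}^r y'_\nu\,d\theta_\nu+\sum_a\frac{g_a}{h}\,dx_a,
\qquad (y'_0,\dots,y'_r)=\frac{(1,y_1,\dots,y_r)}{h(y)}.
$$
The map $y\mapsto y'$ is an immersion, since $y_i=y'_i/y'_0$. After
shrinking $D$ and renumbering the pairs $(\theta_\nu,y'_\nu)$, we can
use $y'_1,\dots,y'_r$ as coordinates in place of $y$. Then $y'_0$ and
the frequencies are functions of them, which gives (ii) and (iii).
Step 4 uses only the form \eqref{canonical} and the verticality of
the Reeb field, so it gives (i).
\end{proof}

\begin{corollary}[{\cite[Theorem 5]{Jo}}]
Let $f_1,\dots,f_{2n-r}$ be functions on a co-oriented contact
manifold $(M,\alpha)$ such that $[1,f_k]=0$ and $[f_j,f_k]=0$ for all
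$k$ and all $j\le r$. Let $F$ be a compact connected component of a
common level set, along which the $df_k$ are independent. Then $F$ is
an $(r+1)$-dimensional torus, and near $F$ there are coordinates in
which (i), (ii), (iii) hold for the given form $\alpha$ and for each
of the fields $Z,X_{f_1},\dots,X_{f_r}$.
\end{corollary}

\begin{proof}
On a suitable neighborhood of $F$, the map
$\pi=(f_1,\dots,f_{2n-r})$ is a proper submersion onto a ball. The
contact fields $Z,X_{f_1},\dots,X_{f_r}$ commute, and they are
vertical by \eqref{ham}. They are independent, since
$i_{X_{f_j}}d\alpha=-df_j$. So their span $\mathcal X$ satisfies (a),
and it satisfies (b) because it contains $Z$. These are the only
conditions used above, and Theorem \ref{REEB} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ar} V. I. Arnold, {\it Mathematical Methods of Classical
Mechanics}, 2nd ed., Springer, 1989.

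\bibitem{BM} A. Banyaga and P. Molino, G\'eom\'etrie des formes de
contact compl\`etement int\'egrables de type toriques, {\it
S\'eminaire Gaston Darboux de G\'eom\'etrie et Topologie
Diff\'erentielle, 1991--1992}, Montpellier, 1993, 1--25.

\bibitem{CLLL} L. Colombo, M. de Le\'on, M. Lainz and A.
L\'opez-Gord\'on, Liouville--Arnold theorem for homogeneous
symplectic and contact Hamiltonian systems, arXiv:2302.12061.

\bibitem{Jo} B. Jovanovi\'c, Noncommutative integrability and
action-angle variables in contact geometry, {\it J. Symplectic Geom.}
{\bf 10} (2012), 535--561, arXiv:1103.3611.

\bibitem{Jo2} B. Jovanovi\'c, Contact line bundles, foliations, and
integrability, arXiv:2502.02935.

\bibitem{LM} P. Libermann and C.-M. Marle, {\it Symplectic Geometry
and Analytical Mechanics}, Reidel, 1987.

\bibitem{MF} A. S. Mishchenko and A. T. Fomenko, Generalized
Liouville method of integration of Hamiltonian systems, {\it Funct.
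Anal. Appl.} {\bf 12} (1978), 113--121.

\bibitem{N} N. N. Nekhoroshev, Action-angle variables and their
generalizations, {\it Trans. Moscow Math. Soc.} {\bf 26} (1972),
180--198.

\bibitem{Zu} N. T. Zung, A conceptual approach to the problem of
action-angle variables, {\it Arch. Ration. Mech. Anal.} {\bf 229}
(2018), 789--833, arXiv:1706.08859.

\end{thebibliography}

\end{document}
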